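\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,booktabs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\expect}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\DeclareMathOperator{\Var}{Var}

\title{A short proof of the star-shaped genealogy of the\\ $N$-particle branching random walk with polynomial tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $N$-particle branching random walk, every particle is repeatedly replaced by two randomly displaced children, and selection retains the $N$ children furthest to the right. Penington, Roberts and Talyig\'as showed that, for non-negative displacements with regularly varying tails and large $N$, nearly all particles sit close to the leftmost one and the genealogy of a sample is star-shaped. We give a short, self-contained proof of their theorem in its full generality. The common ancestor is identified by comparing the landing points of large jumps, and the star shape is deduced from a variance bound for a single tree without selection. The argument needs no stopping times, exponential moments or concentration inequalities beyond those of Markov and Chebyshev.
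\end{abstract}

\section{Introduction}

\subsection{The $N$-BRW model}
The $N$-particle branching random walk ($N$-BRW) is a population of $N$ points on the real line, evolving in discrete time. In one step each particle gives birth to two children, whose displacements from it are independent copies of a random variable $X\ge 0$. The $N$ rightmost of the $2N$ children make up the new population. We write $\X_1(n)\le\dots\le\X_N(n)$ for the positions at time $n$, and call the rightmost particle the \emph{leader}. Our only assumption on $X$ is that
\[
\prob(X>x)=1/h(x),\qquad x\ge0,
\]
with $h$ regularly varying of index $\alpha>0$; that is, $h(xy)/h(x)\to y^\alpha$ as $x\to\infty$ for each $y>0$. In particular $X$ may have atoms or infinite mean.

\subsection{Time and space scales}
With $h^{-1}(x):=\inf\{y\ge0:h(y)>x\}$, put
\[
\ell=\ell_N:=\ceil{\log_2N},\qquad a_N:=h^{-1}(2N\ell),\qquad t_i:=t-i\ell,
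\]
where $t$ is the time at which the population is observed. Thus $N\le2^\ell<2N$, and in $\ell$ steps the population makes of order one jumps of order $a_N$. We need three standard facts about regular variation \cite[Theorem 1.5.12, Proposition 1.3.6 and Theorem 1.5.2]{BGT}. The first two are
\begin{equation}\label{eq:rv}
h(h^{-1}(x))\sim x\quad\text{and}\quad h(x)=x^{\alpha+o(1)}\qquad\text{as }x\to\infty,
\end{equation}
which also give $h^{-1}(x)=x^{1/\alpha+o(1)}$. The third is the uniform convergence theorem. Together with \eqref{eq:rv}, it shows that for each $c>0$,
\begin{equation}\label{eq:tail}
2N\ell\,\prob(X>za_N)\to z^{-\alpha}\quad\text{as $N\to\infty$, uniformly in }z\ge c.
\end{equation}

\subsection{The main result (in words)}
We reprove the main theorem of Penington, Roberts and Talyig\'as \cite{PRT}, stated precisely as Theorem~\ref{thm} below. For large $N$, it says that the following is very likely at any given time $t\ge3\ell$.
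\begin{itemize}
\item \textbf{Spatial distribution:} \emph{On the scale $a_N$, all but $o(N)$ particles are at the position of the leftmost one.}
\item \textbf{Genealogy:} \emph{The members of a uniform sample of fixed size all descend from the leader at some time $T$ between $t_2$ and $t_1$, and their lineages have separated by time $T+o(\ell)$.}
\end{itemize}

\subsection{Heuristic picture}
Over $\ell$ steps, an ancestral line moves by little more than its largest jump. The leader advances by order $a_N$ between times $t_2$ and $t_1$, so every particle near the leader at time $t_1$ descends from a large jump which was made in this period and landed nearby. Two large jumps are unlikely to land close together, so these particles share one such ancestor $v$. Almost the whole population at time $t$ comes from them, and hence from $v$.

The descendants of $v$ escape selection for almost $\ell$ steps. In this time enough of them pass a certain level to push the whole population past it by time $t$. Even without selection, only $O(N)$ descendants of $v$ pass this level by time $t$, and they are spread fairly evenly over the early branches of the tree below $v$. This forces the star shape.

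\subsection{Related work}

\subsubsection*{Heavy-tailed displacement distribution}
B\'erard and Maillard \cite{BM} found the scaling limit of the extreme particles, which they called the stairs process, and predicted the two properties above. The prediction was proved in \cite{PRT}, an article of 65 pages, and we know of no different proof. That article also contains two optimality results, which we do not revisit.

\textbf{Ideas taken from earlier work:} The picture of a single large jump taking over the population comes from \cite{BM,PRT}, and our inequality \eqref{eq:stairs} is a finite-$N$ version of the recursion for the stairs process. Embedding the $N$-BRW in $N$ independent trees is as in \cite{BG,PRT}. From \cite{PRT} we take the doubling property (Lemma 2.4 there) and the exclusion of large jumps that lie on a common line or occur near $t_1$ or $t_2$. We also take the idea of asking whether the lead was gained just before $t_2$ (Section 2.3 there), and the intermediate level which survivors can pass only by a medium-sized jump (Section 5 there). All of these are proved afresh below.

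\textbf{What is simpler here:} There are three main changes.
\begin{enumerate}
\item The ancestor is found in \cite{PRT} by following the successive records, the gap behind the leader and the diameter through time, using twelve events and a long case analysis. We use five events and track none of these quantities. One inequality, \eqref{eq:advance}, shows that the leader advances, and the ancestor is unique because large jumps land far from \emph{one another}.
\item The star shape is obtained in \cite{PRT} by conditioning the $N$-BRW at a sequence of stopping times and applying two exponential concentration bounds. We reduce it to a statement about one tree without selection, both halves of which follow from the same variance bound (Lemma~\ref{lem:var}).
\item The large deviation estimate for truncated sums, proved in \cite{PRT} with exponential moments following \cite{Durrett,Gantert}, is replaced by the familiar device of counting large summands (Lemma~\ref{lem:small}).
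\end{enumerate}

\subsubsection*{Light-tailed displacement distribution}
With exponential moments the behaviour is very different. The speed approaches its limit at the rate $(\log N)^{-2}$, as predicted in \cite{BD} and proved in \cite{BG}. The genealogy was predicted in \cite{BDMM} to follow the Bolthausen--Sznitman coalescent on the time scale $(\log N)^3$; see \cite{BBS} for a proof in a related model with absorption.

\subsection{Organisation of the paper}
Section~\ref{sec:result} states Theorem~\ref{thm} and derives it from Propositions~\ref{prop:anc} and~\ref{prop:tree}. The first of these is proved by a deterministic argument in Section~\ref{sec:det} and probability estimates in Section~\ref{sec:prob}. The second is proved in Section~\ref{sec:star}. Section~\ref{sec:gloss} lists the notation.

\section{Genealogy and spatial distribution result}\label{sec:result}

\subsection{Formal definition of the $N$-BRW}
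Take $N$ infinite rooted binary trees, and write $|u|$ for the generation of a vertex $u$. Each vertex counts as its own ancestor and descendant. The non-root vertices carry i.i.d.\ \emph{jumps} $X_u$ with the law of $X$. The roots have arbitrary deterministic positions, and the position $V(u)$ of any other vertex is that of its parent plus $X_u$.

The roots are \emph{alive}. For $n\ge1$, the \emph{candidates} of generation $n$ are the $2N$ children of the alive vertices of generation $n-1$, and the $N$ rightmost candidates are declared alive. The alive vertices of generation $n$ are the particles of the $N$-BRW at time $n$. Ties may be broken by any rule that does not look at future jumps. Thus the alive vertices of generation $n$ are determined by $\F_n$, the $\sigma$-algebra generated by the jumps of generations at most $n$ and by any independent randomness used so far for ties.

Given $\F_{n-1}$, the jumps of the candidates of generation $n$ and of all their descendants are i.i.d.\ copies of $X$. Note also that all strict ancestors of a candidate are alive, and that a candidate of generation $n$ has position at most $\X_N(n)$.

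\subsection{Statement of the main result}
Fix a sequence $\eps_N\to0$ such that $\eps_N\ell$ is an integer and $\eps_N\ell\to\infty$. Sample $M$ particles uniformly from the population at time $t$. For $\eta>0$ and $\delta\in(0,1)$, define
\begin{align*}
\Aa_1&:=\big\{\text{at least $N-N^{1-\delta}$ particles at time $t$ lie in }[\X_1(t),\X_1(t)+\eta a_N]\big\},\\
\Aa_2&:=\left\{\begin{array}{l}
\exists\,T\in[t_2+\ceil{\delta\ell},\,t_1-\ceil{\delta\ell}]:\ \text{the sampled particles all descend from the}\\
\text{leader at time $T$, and their ancestors at time $T+\eps_N\ell$ are distinct}
\end{array}\right\}.
\end{align*}

\begin{thm}\label{thm}
Given $\eta>0$ and $M\in\N$, there is $\delta\in(0,1)$ such that
\[
\prob(\Aa_1\cap\Aa_2)>1-\eta
\]
for all sufficiently large $N$, all integers $t\ge3\ell$ and all initial positions.
\end{thm}

This contains \cite[Theorem 2.1]{PRT}, where $t>4\ell$ is assumed and the exponent in $\Aa_1$ is a separate constant $\gamma$. From now on $t\ge3\ell$. Asymptotic notation refers to $N\to\infty$ and is uniform in $t$ and the initial positions.

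\subsection{Two elementary lemmas}

\begin{lemma}\label{lem:double}
Let $I$ be a half-line $[y,\infty)$ or $(y,\infty)$. If $g$ particles lie in $I$ at time $n$, then at least $\min(N,2^jg)$ lie in $I$ at time $n+j$.
\end{lemma}
\begin{proof}
Jumps are non-negative, so at least $2g$ candidates of generation $n+1$ lie in $I$. Selection either keeps all candidates in $I$ or keeps only candidates in $I$. Now iterate.
\end{proof}

Consequently $\X_1$ and $\X_N$ are non-decreasing, and
\begin{equation}\label{eq:catch}
\X_1(n+\ell)\ge\X_N(n).
\end{equation}
Let $J(s,s')$ be the largest jump of a candidate with generation in $(s,s']$. That candidate starts from a position at least $\X_1(s)$ and lands at a position at most $\X_N(s')$. So by \eqref{eq:catch},
\begin{equation}\label{eq:stairs}
\X_N(s')\ge\X_N(s-\ell)+J(s,s')\qquad\text{for }\ell\le s<s'.
\end{equation}

\begin{lemma}\label{lem:small}
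Let $X_1,X_2,\dots$ be i.i.d.\ copies of $X$. For each $\lambda>0$ there is $r\in\N$ such that, for $N$ sufficiently large and all $x\ge N^\lambda$,
\[
\prob\bigg(\sum_{i=1}^{3\ell}X_i\mathbf 1_{\{X_i\le x/r\}}>x\bigg)\le N^{-5}.
\]
\end{lemma}
\begin{proof}
Take $r=\ceil{6/(\alpha\lambda)}$. The terms of size at most $x/(3r\ell)$ contribute at most $x/r$ in total, and each other term contributes at most $x/r$. So the sum can exceed $x$ only if at least $r$ of the $X_i$ exceed $x/(3r\ell)$. By \eqref{eq:rv}, this has probability at most
\[
\big(3\ell\,\prob(X>N^\lambda/(3r\ell))\big)^r=N^{-\alpha\lambda r+o(1)}\le N^{-5}.\qedhere
\]
\end{proof}

\subsection{Reformulation}
The first of our two propositions produces the common ancestor.

\begin{prop}\label{prop:anc}
Given $\eta>0$, there are $c,\delta\in(0,1)$ such that for $N$ sufficiently large, with probability greater than $1-\eta$, there is a candidate $v$ with $X_v>ca_N$ and the following properties, where $T:=|v|$.
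\begin{enumerate}[label=(\alph*)]
\item We have $T\in[t_2+\ceil{\delta\ell},t_1-\ceil{\delta\ell}]$, and $v$ is the unique leader at time $T$.
\item All but at most $N^{1-\delta}$ of the particles at time $t$ both descend from $v$ and lie within distance $\eta a_N$ of $\X_1(t)$.
\item All $2^{\ell-2}$ descendants of $v$ in generation $T+\ell-2$ are alive.
\end{enumerate}
\end{prop}

The second concerns a single binary tree with its root at position $0$, and involves no selection.

\begin{prop}\label{prop:tree}
Fix $\delta\in(0,1)$ and integers $k=k_N\to\infty$ with $2^k\le\sqrt\ell$. For each integer $n\in[(1+\delta)\ell,(2-\delta)\ell]$ there is a deterministic level $x=x_{n,N}$ such that the following hold with probability $1-o(1)$, uniformly in $n$.
\begin{enumerate}[label=(\roman*)]
\item At least $2^{2\ell-n-2}$ vertices of generation $\ell-2$ have position greater than $x$.
\item If $Z_w$ is the number of descendants of $w$ in generation $n$ with position greater than $x$, then $\sum_{|w|=k}Z_w^2\le2^{-k/2}N^2$.
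\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm}]
Take $c$ and $\delta$ from Proposition~\ref{prop:anc} applied with $\eta/2$, and let $k:=\min(\eps_N\ell,\lfloor\frac12\log_2\ell\rfloor)$. Call a vertex $u$ \emph{bad} if $n:=t-|u|$ lies in $[(1+\delta)\ell,(2-\delta)\ell]$ and the subtree rooted at $u$, with positions measured from $V(u)$, fails (i) or (ii) for this $n$. Whether $u$ is bad is independent of $\F_{|u|}$. By Proposition~\ref{prop:tree} and \eqref{eq:tail}, the expected number of bad candidates with jump greater than $ca_N$ is therefore at most
\[
2N\ell\,\prob(X>ca_N)\cdot o(1)=o(1).
\]
So with probability at least $1-\eta/2-o(1)$, the vertex $v$ of Proposition~\ref{prop:anc} exists and is not bad. We work on this event. By (b), $\Aa_1$ occurs, and by (a), the subtree of $v$ satisfies (i) and (ii) with $n=t-T$.

By (c) and (i), at least $2^{2\ell-n-2}$ particles lie in $(V(v)+x,\infty)$ at time $T+\ell-2$. There are $n-\ell+2$ steps left until time $t$, and $2^\ell\ge N$, so Lemma~\ref{lem:double} gives $\X_1(t)>V(v)+x$. Hence a vertex $w$ lying $k$ generations below $v$ has at most $Z_w$ alive descendants at time $t$.

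Now condition on the process and draw the sample. By (b) and (ii), the probability that some sampled particle does not descend from $v$, or that two of them descend from the same such $w$, is at most
\[
MN^{-\delta}+\binom M2\sum_w\frac{Z_w^2}{N^2}\le MN^{-\delta}+M^22^{-k/2}=o(1).
\]
Lineages which are distinct at time $T+k$ are also distinct at time $T+\eps_N\ell$. In view of (a), we conclude that $\prob(\Aa_1\cap\Aa_2)\ge1-\eta/2-o(1)$.
\end{proof}

\section{Deterministic argument for the proof of Proposition~\ref{prop:anc}}\label{sec:det}

\subsection{The events $\Ee_1$ to $\Ee_5$}
Let $c,\rho,\delta,\theta\in(0,1)$ be constants with $\rho\le\min(c/5,\eta/2)$, to be chosen in Section~\ref{sec:prob}, and put $m:=\ceil{\theta\ell}$. The \emph{last $j$ jumps} of a vertex $u$ are the jumps of its ancestors in generations $(|u|-j,|u|]$. Let $u^*$ be the ancestor which makes the largest of the last $\ell$ jumps of $u$ (the earliest one, if there is a tie). Call a vertex \emph{fast} if it descends from a candidate of generation greater than $t_1$ whose jump exceeds $\rho a_N$. Consider the following events.
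\begin{enumerate}[label=$\Ee_{\arabic*}$:]
\item For every candidate $u$ with $t_2\le|u|\le t$, the last $\ell$ jumps of $u$, other than that of $u^*$, add up to at most $\rho a_N$.
\item Both $J(t_2,t_1)-J(t_2-m,t_2)$ and $J(t_1-m,t_1)$ exceed $2ca_N$.
\item Any two distinct candidates with generations in $(t_2,t_1]$ and jumps greater than $ca_N$ have positions at least $5\rho a_N$ apart.
\item No candidate whose generation is within $\ceil{\delta\ell}$ of $t_2$ or $t_1$ has a jump greater than $\rho a_N$.
\item At most $N^{1-\delta}$ vertices of generation $t$, alive or not, are fast.
\end{enumerate}

\subsection{The events imply the existence of the ancestor}

\begin{prop}\label{prop:det}
Suppose that $N^{1-\delta}\le N/2$. On $\Ee_1\cap\dots\cap\Ee_5$ there is a candidate $v$ with $X_v>ca_N$ which satisfies (a), (b) and (c) of Proposition~\ref{prop:anc}.
\end{prop}

\begin{proof}
Write $y:=\X_N(t_1)$. By $\Ee_1$, every candidate $u$ with $t_2\le|u|\le t$ satisfies
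\begin{equation}\label{eq:onejump}
V(u)\le V(u^*)+\rho a_N\qquad\text{and}\qquad V(u)\le\X_N(|u|-\ell)+X_{u^*}+\rho a_N.
\end{equation}

\medskip\noindent\emph{Step 1: the leader advances between times $t_2$ and $t_1$.} We claim that
\begin{equation}\label{eq:advance}
y-\X_N(t_2)\ge\min\big\{J(t_2,t_1)-J(t_2-m,t_2),\ J(t_1-m,t_1)\big\}-\rho a_N.
\end{equation}
Let $u$ be a leader at time $t_2$. If $|u^*|>t_2-m$, then \eqref{eq:onejump} and \eqref{eq:stairs} give
\[
\X_N(t_2)\le\X_N(t_3)+J(t_2-m,t_2)+\rho a_N\qquad\text{and}\qquad y\ge\X_N(t_3)+J(t_2,t_1).
\]
If $|u^*|\le t_2-m$, then $\Ee_1$ and \eqref{eq:stairs} give
\[
\X_N(t_2)\le\X_N(t_2-m)+\rho a_N\qquad\text{and}\qquad y\ge\X_N(t_2-m)+J(t_1-m,t_1).
\]
In either case \eqref{eq:advance} follows by subtraction. By $\Ee_2$, we obtain $y>\X_N(t_2)+(2c-\rho)a_N$.

\medskip\noindent\emph{Step 2: the candidates near $y$ have a common ancestor.} Let $u$ be any candidate with
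\begin{equation}\label{eq:near}
t_2<|u|\le t_1\qquad\text{and}\qquad V(u)\ge y-3\rho a_N.
\end{equation}
By \eqref{eq:onejump} and Step 1, and since $|u|-\ell\le t_2$,
\[
V(u^*)\ge y-4\rho a_N>\X_N(t_2)\qquad\text{and}\qquad X_{u^*}\ge y-4\rho a_N-\X_N(t_2)>(2c-5\rho)a_N\ge ca_N.
\]
The first of these forces $|u^*|>t_2$. So $u^*$ is a candidate with generation in $(t_2,t_1]$, jump greater than $ca_N$ and position in $[y-4\rho a_N,y]$. By $\Ee_3$ there is at most one such candidate. Hence $u^*$ is the same vertex $v$ for every $u$ satisfying \eqref{eq:near}.

Taking $u$ to be a leader at time $t_1$ shows that $v$ exists, is alive, and has $V(v)\ge y-\rho a_N$. Let $T:=|v|$. A candidate of generation $T$ with position at least $V(v)$ satisfies \eqref{eq:near}, so it descends from $v$ and therefore equals $v$. Thus $v$ is the unique leader at time $T$. Since $X_v>\rho a_N$, the event $\Ee_4$ places $T$ in the required interval, which proves (a).

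\medskip\noindent\emph{Step 3: the descendants of $v$ take over.} Let $u$ be a candidate with $t_1<|u|\le t$ which is not fast, and let $u'$ be its ancestor in generation $t_1$. Each jump between $u'$ and $u$ is at most $\rho a_N$, so $\Ee_1$ gives
\begin{equation}\label{eq:slow}
V(u)\le V(u')+2\rho a_N\le y+2\rho a_N.
\end{equation}
If also $V(u)\ge V(v)$, then $V(u')\ge y-3\rho a_N$, so $u'$ descends from $v$ by Step 2. Using Step 2 directly for generations up to $t_1$, we have shown:
\begin{equation}\label{eq:key}
\text{every candidate $u$ with $T\le|u|\le t$ and $V(u)\ge V(v)$ is fast or descends from $v$.}
\end{equation}
Children of fast vertices are fast, so by $\Ee_5$ each generation up to $t$ has at most $N^{1-\delta}$ fast vertices.

By \eqref{eq:catch} we have $\X_1(t)\ge y\ge V(v)$. A particle at time $t$ which is not fast therefore descends from $v$ by \eqref{eq:key}, and lies within $2\rho a_N\le\eta a_N$ of $\X_1(t)$ by \eqref{eq:slow}. This proves (b).

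Finally, by \eqref{eq:key}, each generation in $[T,T+\ell-2]$ has at most $2^{\ell-2}+N^{1-\delta}\le N$ candidates in $[V(v),\infty)$, and so selection keeps all of them. Every descendant of $v$ lies in this half-line, so (c) follows by induction on the generation.
\end{proof}

\section{Probabilities of the events from the deterministic argument}\label{sec:prob}

\begin{lemma}\label{lem:prob}
For fixed $c,\rho,\delta,\theta\in(0,1)$ and $b\ge2c$,
\begin{align*}
\prob(\Ee_1^c)&=o(1),&
\prob(\Ee_2^c)&\le e^{-(2b)^{-\alpha}}+\theta b^{-\alpha}+e^{-\theta(2c)^{-\alpha}}+o(1),\\
\prob(\Ee_3^c)&\le10\alpha\rho c^{-2\alpha-1}+o(1),&
\prob(\Ee_4^c)&\le4\delta\rho^{-\alpha}+o(1),\qquad\prob(\Ee_4\cap\Ee_5^c)=o(1).
\end{align*}
\end{lemma}

\begin{proof}
\textbf{The event $\Ee_1$.} Apply Lemma~\ref{lem:small} with $\lambda=1/(2\alpha)$ and $x=\rho a_N$, which is at least $N^\lambda$ for large $N$ by \eqref{eq:rv}. There are $N2^{3\ell}\le8N^4$ lines of descent from the particles at time $t_3$ to the vertices of generation $t$. Conditioning on $\F_{t_3}$, we see that with probability at least $1-8/N$, on each of these lines the jumps of size at most $\rho a_N/r$ add up to at most $\rho a_N$.

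Next consider pairs consisting of a candidate with generation in $(t_3,t]$ and a strict descendant of it fewer than $\ell$ generations later. There are at most $6N\ell\cdot2^\ell$ such pairs. By \eqref{eq:tail}, the expected number in which both jumps exceed $\rho a_N/r$ is at most
\[
12N^2\ell\,\prob(X>\rho a_N/r)^2=O(1/\ell).
\]
If there is no such pair, then for every candidate $u$ with $t_2\le|u|\le t$, all of the last $\ell$ jumps of $u$ other than that of $u^*$ are at most $\rho a_N/r$. By the previous paragraph, $\Ee_1$ has probability $1-o(1)$.

\medskip\noindent\textbf{The event $\Ee_2$} occurs if $J(t_2,t_1)>2ba_N$, $J(t_2-m,t_2)\le ba_N$ and $J(t_1-m,t_1)>2ca_N$. Now $J(s,s')$ is the maximum of $2N(s'-s)$ independent copies of $X$. So by \eqref{eq:tail}, these three conditions fail with probabilities tending to $e^{-(2b)^{-\alpha}}$, $1-e^{-\theta b^{-\alpha}}\le\theta b^{-\alpha}$ and $e^{-\theta(2c)^{-\alpha}}$ respectively.

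\medskip\noindent\textbf{The event $\Ee_3$.} List the $2N\ell$ candidates with generations in $(t_2,t_1]$ by generation, and within a generation according to a fixed ordering of the vertices. Reveal their jumps in this order, and let $i<j$. Just before the $j$th jump is revealed, we know its starting point, as well as the jump and position of the $i$th candidate. For the $j$th jump to exceed $ca_N$ and land at distance less than $5\rho a_N$ from that position, it must fall in an interval $(za_N,(z+10\rho)a_N]$, where $z\ge c$ is already known. Summing over $i<j$ and using \eqref{eq:tail},
\begin{align*}
\prob(\Ee_3^c)&\le(2N\ell)^2\,\prob(X>ca_N)\,\sup_{z\ge c}\prob\big(za_N<X\le(z+10\rho)a_N\big)\\
&=c^{-\alpha}\sup_{z\ge c}\big(z^{-\alpha}-(z+10\rho)^{-\alpha}\big)+o(1)\le10\alpha\rho c^{-2\alpha-1}+o(1).
\end{align*}

\medskip\noindent\textbf{The event $\Ee_4$} involves at most $2N(4\ceil{\delta\ell}+2)$ candidates, so a union bound and \eqref{eq:tail} give the estimate.

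\medskip\noindent\textbf{The event $\Ee_5$.} Let $\xi_j$ be the number of candidates of generation $t_1+j$ with jump greater than $\rho a_N$. On $\Ee_4$, the number of fast vertices in generation $t$ is at most $\sum_{\ceil{\delta\ell}<j\le\ell}2^{\ell-j}\xi_j$. The expectation of this sum is at most
\[
2^{(1-\delta)\ell}\cdot2N\,\prob(X>\rho a_N)=O(N^{1-\delta}/\ell),
\]
and Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:anc}]
Choose $b$, $\theta$, $c$, $\rho$ and $\delta$, in this order, so small that $c\le b/2$, $\rho\le\min(c/5,\eta/2)$, and the five quantities
\[
e^{-(2b)^{-\alpha}},\qquad\theta b^{-\alpha},\qquad e^{-\theta(2c)^{-\alpha}},\qquad10\alpha\rho c^{-2\alpha-1},\qquad4\delta\rho^{-\alpha}
\]
are each less than $\eta/6$. By Lemma~\ref{lem:prob}, $\prob(\Ee_1\cap\dots\cap\Ee_5)>1-\eta$ for large $N$. Now apply Proposition~\ref{prop:det}.
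\end{proof}

\section{Proof of Proposition~\ref{prop:tree}: star-shaped coalescence}\label{sec:star}

In this section there is one binary tree, with its root at $0$, and no selection. For $1\le d\le j$ and $z\ge0$, let $Y(j,d,z)$ count the vertices of generation $j$ for which at least one of the last $d$ jumps exceeds $z$.

\begin{lemma}\label{lem:var}
Write $Y=Y(j,d,z)$ and $p=\prob(X>z)$. Then
\[
\expect Y=2^j\big(1-(1-p)^d\big)\le2^jdp\qquad\text{and}\qquad\Var Y\le2^d\,\expect Y.
\]
\end{lemma}
\begin{proof}
The mean follows by linearity. Grouping vertices by their ancestor in generation $j-d$ expresses $Y$ as a sum of independent variables with values in $[0,2^d]$. The variance of each is at most $2^d$ times its mean.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tree}]
Set
\[
d:=\ceil{\delta\ell/2},\qquad x:=h^{-1}\big(d\,2^{n-\ell-2}\big),\qquad p:=\prob(X>x).
\]
All estimates below are uniform in $n$. Since $2^{n-\ell}\ge N^\delta$, it follows from \eqref{eq:rv} that $dp\sim2^{\ell+2-n}\to0$, and that $x\ge N^{\delta/(2\alpha)}$ for large $N$.

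\medskip\noindent\emph{Part (i).} Every vertex counted by $Y:=Y(\ell-2,d,x)$ has position greater than $x$. As $dp\to0$, Lemma~\ref{lem:var} gives
\[
\expect Y\sim2^{\ell-2}dp\sim2^{2\ell-n}\ge2^{\delta\ell}\qquad\text{and}\qquad\frac{\Var Y}{(\expect Y)^2}\le\frac{2^d}{\expect Y}=O(2^{-\delta\ell/2}).
\]
By Chebyshev's inequality, $Y\ge2^{2\ell-n-2}$ with probability $1-o(1)$.

\medskip\noindent\emph{Part (ii).} Take $r$ from Lemma~\ref{lem:small} with $\lambda=\delta/(2\alpha)$, and call a jump \emph{medium} if it exceeds $x/r$. By regular variation, there is a constant $C=C(\alpha,\delta)$ such that for large $N$,
\[
p':=\prob(X>x/r)\le2r^\alpha p\le C\,2^{\ell-n}/\ell.
\]
There are $2^n\le4N^2$ vertices in generation $n$, and $n\le3\ell$. So by Lemma~\ref{lem:small}, with probability at least $1-4N^{-3}$, each of them with position greater than $x$ has a medium jump on its ancestral line. Moreover, the probability that a medium jump occurs in the first $n-\ell+k$ generations is at most
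\[
2^{n-\ell+k+1}p'\le2C\,2^k/\ell\le2C/\sqrt\ell.
\]
Hence with probability $1-o(1)$ we have $Z_w\le Y_w$ for all $w$ in generation $k$, where $Y_w$ counts the descendants of $w$ in generation $n$ with a medium jump among their last $\ell-k$ jumps.

Each $Y_w$ has the law of $Y(n-k,\ell-k,x/r)$. By Lemma~\ref{lem:var},
\[
\expect Y_w\le2^{n-k}\ell p'\le C\,2^{\ell-k}\qquad\text{and}\qquad\expect[Y_w^2]\le(\expect Y_w)^2+2^{\ell-k}\expect Y_w\le(C^2+C)\,4^{\ell-k}.
\]
Summing over the $2^k$ choices of $w$ gives $\expect\big[\sum_wY_w^2\big]\le4(C^2+C)2^{-k}N^2$. By Markov's inequality, $\sum_wY_w^2\le2^{-k/2}N^2$ with probability $1-O(2^{-k/2})=1-o(1)$.
\end{proof}

\section{Glossary of notation}\label{sec:gloss}

\begin{center}
\begin{tabular}{lll}
\toprule
\textbf{Notation}&\textbf{Meaning}&\textbf{Section}\\
\midrule
$\X_1(n)$, $\X_N(n)$&leftmost and rightmost positions at time $n$&1.1\\
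$\ell$, $a_N$, $t_i$&time scale, space scale, and $t-i\ell$&1.2\\
$|u|$, $X_u$, $V(u)$&generation, jump and position of the vertex $u$&2.1\\
candidate&child of an alive vertex&2.1\\
$J(s,s')$&largest jump of a candidate in generations $(s,s']$&2.3\\
$v$, $T$&the common ancestor and its generation&2.4\\
$u^*$&ancestor making the largest of the last $\ell$ jumps of $u$&3.1\\
fast&descended from a candidate with jump $>\rho a_N$ after time $t_1$&3.1\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
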